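\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Substitution Delone Sets and Coverings}\\[1em]
(Claude. Autonomous unpublished manuscript)\\[1.5em]
{\bf ABSTRACT}
\end{center}

Lagarias and Wang proved that three properties of a primitive inflation
functional equation are equivalent. The first is that some iterate has a
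weak Delone solution. The second is that some iterate has a solution
giving a self-replicating multi-tiling. The third is that the Perron
eigenvalue equals the volume expansion and the associated tiles are the
closures of their interiors. This paper gives a short, self-contained
proof. The tiles placed at the points of a weak Delone solution have a
union that is closed, relatively dense and invariant under the inflation,
so they cover $\RR^d$. Interior points and the eigenvalue condition are
read off from this covering. A second short argument gives the variant of
the theorem in which relative denseness is not assumed.

\section{Introduction}

Self-similar structures in $\RR^d$, such as those used to model
quasicrystals, can be described either by tilings or by discrete point
sets. Lagarias and Wang \cite{LW03} connected the two descriptions through
a pair of adjoint functional equations. Both are built from a real
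$d\times d$ matrix $\A$ that is {\em expanding} (its eigenvalues have
modulus greater than $1$) and from finite, possibly empty, {\em digit sets}
$\sD_{ij}\subset\RR^d$, $1\le i,j\le n$.

\paragraph{Multi-Tile Functional Equation.}
{\em The unknowns are nonempty compact sets $T_1,\dots,T_n$, with}
\begin{equation}\label{tile}
\A T_j=\bigcup_{i=1}^n (T_i+\sD_{ij}),\qquad 1\le j\le n.
\end{equation}

\paragraph{Inflation Functional Equation.}
{\em The unknowns are multisets $X_1,\dots,X_n$, with}
\begin{equation}\label{infl}
X_i=\bigvee_{j=1}^n (\A X_j+\sD_{ij}),\qquad 1\le i\le n.
\end{equation}

In (\ref{infl}) both the union and the sums count multiplicity. We write
this system as $\sX=\psi(\sX)$, where $\sX=(X_1,\dots,X_n)$. Throughout the
paper the {\em subdivision matrix} $\Sm=[\,|\sD_{ij}|\,]$ is
{\em primitive}, meaning that $\Sm^k$ has positive entries for all large
$k$. Its spectral radius is denoted $\lambda(\Sm)$, and the equality
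\[
\lambda(\Sm)=|\det \A|
\]
is called the {\em Perron eigenvalue condition}.

The main theorem of \cite{LW03}, Theorem 2.4 there, says that a weak Delone
solution of (\ref{infl}) forces this condition, forces the $T_i$ to be the
closures of their interiors, and leads to a self-replicating multi-tiling.
It is the standard way to pass from substitution point sets to tilings. The
later treatments known to us, by Lee, Moody and Solomyak \cite{LMS}, Lee and
Solomyak \cite{LS} and Solomyak \cite{Sol}, quote it from \cite{LW03}.

The proof in \cite{LW03} first decomposes a solution into irreducible
families generated by cycles. It then estimates the growth of each family
to get the eigenvalue condition. From this it obtains positive measure of
the tiles, by approximation in the Hausdorff metric. Finally it produces
interior points, using a Lebesgue density point, a covering lemma and a
compactness argument, in the manner of \cite{LW96} and \cite{SW}.

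None of these steps is needed here, because we reverse the order. We show
first that the sets $T_i+x$, $x\in X_i$, cover $\RR^d$, before anything is
known about their size. Finitely many of them cover a ball, so one has an
interior point. The covering has bounded multiplicity, so comparing volumes
gives the eigenvalue condition.

The ingredients have precedents. The invariance of the union of the tiles
is used in \cite[Theorem 7.1]{LW03} and \cite[Theorem 3.7]{LMS}. In both
places it comes after the main theorem, and serves to show that a given
packing is a tiling. Our point is that it can be used to prove the main
theorem. Deducing interior points from a covering is familiar for standard
digit sets; see Bandt \cite{Ba} and Steiner and Thuswaldner \cite{ST}.
Solomyak \cite{Sol} remarks that the eigenvalue condition by itself is not
hard to see. The last step, growing a tiling from a tile that reproduces
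itself, follows \cite[Theorems 5.5 and 6.1]{LW03}; see also
\cite[\S4]{LS}.

In \S2 we state the results, and in \S3 we record how tiles subdivide. The
main theorem is proved in \S4 and \S5.

In \S6, on which the main theorem does not depend, we recover the
supplementary result \cite[Theorem 6.1]{LW03}, where no covering is
available. There we use a configuration with the largest possible number of
neighbors. This idea is due to Schief \cite{Sch}, and was carried over to
self-affine sets by He and Lau \cite{HL}.

In \S7 we give two examples. The structure theory of general discrete
solutions in \cite[\S3]{LW03} is neither used nor reproved.

\paragraph{Notation.}
Lebesgue measure is $\mu$, and $T^\circ$ is the interior of $T$. We put
$q=|\det\A|$ and $\lambda=\lambda(\Sm)$. Since $\A$ is expanding, the
operator norm $\|\A^{-k}\|$ tends to $0$. Inequalities between vectors are
coordinatewise.

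\section{Definitions and Main Results}

A {\em multiset} in $\RR^d$ gives each point a finite multiplicity, which
may be zero. The operation $\vee$ adds multiplicities, and $\subseteq$
compares them.

\begin{defi}
A multiset is {\em weakly uniformly discrete} if, for some $r>0$ and some
$m$, no open ball of radius $r$ holds more than $m$ of its points, counted
with multiplicity. It is {\em uniformly discrete} if one can take $m=1$. It
is {\em relatively dense} if it meets all closed balls of some fixed radius.
A relatively dense multiset is {\em weak Delone} if it is weakly uniformly
discrete, and is a {\em Delone set} if it is uniformly discrete. A family
$\sX$ has one of these properties if every $X_i$ does.
\end{defi}

We use two standard facts. The first is the Perron--Frobenius theorem
\cite[Chapter 1]{Se}: there is a column vector $\bw$ with positive entries
such that $\Sm\bw=\lambda\bw$, and $\lambda^{-k}\Sm^k$ converges to a matrix
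with positive entries. The limit is needed only in \S6.

The second is that (\ref{tile}) and all its iterates have the same unique
solution $(T_1,\dots,T_n)$; see \cite{FW}. Indeed, consider the map
$(K_j)_j\mapsto(\A^{-1}\bigcup_i(K_i+\sD_{ij}))_j$ on $n$-tuples of nonempty
compact sets. Its $k$-th iterate has Lipschitz constant at most
$\|\A^{-k}\|$ in the Hausdorff metric, so the contraction principle applies.

\begin{defi}
Sets are {\em nonoverlapping} if any two of them meet in a set of measure
zero. A {\em self-replicating multi-tiling family} for $\psi^N$ is a family
$\sX=\psi^N(\sX)$ of Delone sets such that the sets $T_i+x$, for
$1\le i\le n$ and $x\in X_i$, have positive measure, are nonoverlapping,
and cover $\RR^d$.
\end{defi}

The following statement is \cite[Theorem 2.4]{LW03}. It contains
\cite[Theorem 2.3]{LW03}, the necessity of the Perron eigenvalue condition.

\begin{theorem}[Lagarias--Wang]\label{main}
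For an inflation functional equation with primitive subdivision matrix, the
following three conditions are equivalent.
\begin{itemize}
\item[\rm(i)] Some iterate $\psi^N$, $N\ge1$, fixes a weak Delone multiset
family.
\item[\rm(ii)] Some iterate $\psi^N$, $N\ge1$, has a self-replicating
multi-tiling family.
\item[\rm(iii)] $\lambda(\Sm)=|\det\A|$, and every $T_i$ has positive measure
and is the closure of its interior.
\end{itemize}
\end{theorem}

Our proof shows that (ii) then holds for every sufficiently large $N$. If
the eigenvalue condition is assumed in advance, weaker hypotheses suffice
\cite[Theorems 5.5 and 6.1]{LW03}.

\begin{theorem}[Lagarias--Wang]\label{supp}
Suppose that $\Sm$ is primitive and $\lambda(\Sm)=|\det\A|$. Then each of
the following is equivalent to the conditions of Theorem~\ref{main}.
\begin{itemize}
\item[\rm(iv)] Some iterate $\psi^N$, $N\ge1$, fixes a weakly uniformly
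discrete family in which not all $X_i$ are empty.
\item[\rm(v)] Some $T_i$ has positive measure.
\end{itemize}
\end{theorem}

\section{Subdivision of Tiles}

A {\em tile} is a pair $\tau=(i,x)$. It has {\em type} $i$ and
{\em support} $[\tau]=T_i+x$, and geometric statements about a tile refer
to its support. At this stage a support might have measure zero. We regard
a family $\sX$ as the multiset of tiles $(i,x)$ with $x\in X_i$, and write
$[\sX]$ for the union of their supports. Tiles are always counted with
multiplicity.

In this language $\psi$ replaces each tile $(j,x)$ by the tiles
$(i,\A x+e)$, for $1\le i\le n$ and $e\in\sD_{ij}$. Thus $\psi$ preserves
$\vee$, inclusions and increasing unions. The multiset $\psi^k(j,x)$ is the
translate of $\psi^k(j,0)$ by $\A^kx$, and it has $(\Sm^k)_{ij}$ tiles of
type $i$. Equation (\ref{tile}) says that $[\psi(\tau)]=\A[\tau]$ for every
tile $\tau$. Hence, for every family $\sX$,
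\begin{equation}\label{supports}
[\psi^k(\sX)]=\A^k[\sX].
\end{equation}

Let $\bv$ be the row vector with entries $v_i=\mu(T_i)$. If $\tau$ has type
$j$, the measures of the tiles of $\psi^k(\tau)$ add up to $(\bv\Sm^k)_j$,
while their union has measure $q^kv_j$. Therefore
\begin{equation}\label{volume}
q^kv_j\le(\bv\Sm^k)_j,
\end{equation}
with equality only if these tiles are nonoverlapping.

\begin{lemma}\label{small}
Let $U$ be an open set meeting $T_j$. For all large $k$, the multiset
$\psi^k(j,0)$ has tiles of every type lying in $\A^k(U\cap T_j)$.
Consequently, if one $T_i$ has an interior point, then every $T_j$ is the
closure of its interior.
\end{lemma}

\begin{proof}
Take $y\in U\cap T_j$. By (\ref{supports}), for each $m$ some tile $\sigma$
of $\psi^m(j,0)$ contains $\A^my$. The set $\A^{-m}[\sigma]\subseteq T_j$
contains $y$ and has diameter at most $\|\A^{-m}\|\max_i\diam T_i$. So we
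may fix $m$ and $\sigma$ with $[\sigma]\subseteq\A^m(U\cap T_j)$. For large
$k$, primitivity gives tiles of every type in $\psi^{k-m}(\sigma)$, and they
lie in $\A^k(U\cap T_j)$. If some $T_i$ has an interior point, it follows
that every open set meeting $T_j$ also meets $T_j^\circ$.
\end{proof}

\section{Coverings and the Perron Eigenvalue Condition}

In this section we obtain all of condition (iii) from a weak Delone
solution.

\begin{theorem}[Covering Theorem]\label{cover}
Let $\sX=\psi^N(\sX)$ be a weak Delone multiset family. Then the tiles of
$\sX$ cover $\RR^d$, every $T_i$ is the closure of its interior, and
$\lambda=q$.
\end{theorem}

\begin{proof}
Let $k$ run through the positive multiples of $N$. The $T_i$ are bounded
and the $X_i$ are weakly uniformly discrete, so there is an $M$ such that
each unit ball meets at most $M$ tiles of $\sX$. In particular
$\Omega=[\sX]$ is closed. By relative denseness, all points of $\RR^d$ lie
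within some fixed distance $R$ of $\Omega$. Since $\A^k\Omega=\Omega$ by
(\ref{supports}), every $y\in\RR^d$ satisfies
\[
\dist(y,\Omega)\le\|\A^{-k}\|\dist(\A^ky,\Omega)\le\|\A^{-k}\|\,R
\longrightarrow0 .
\]
Hence $\Omega=\RR^d$.

A unit ball is now covered by finitely many tiles. They are closed and
cannot all be nowhere dense, so one has an interior point. By
Lemma~\ref{small} every $T_i$ is the closure of its interior. In particular
every $v_i$ is positive.

For each $j$ choose a tile $\tau$ of $\sX$ of type $j$. Then
$\psi^k(\tau)\subseteq\psi^k(\sX)=\sX$, so the tiles of $\psi^k(\tau)$ cover
$\A^k[\tau]$ at most $M$ times. Together with (\ref{volume}) this gives
\[
q^k\bv\le\bv\Sm^k\le Mq^k\bv .
\]
Multiply on the right by $\bw$ and divide by $\bv\bw>0$. We get
$q^k\le\lambda^k\le Mq^k$ for arbitrarily large $k$, so $\lambda=q$.
\end{proof}

\section{Self-Replicating Multi-Tiling Families}

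In this section we build a tiling from condition (iii), and so complete the
proof of the main theorem.

\begin{lemma}\label{disjoint}
If $\lambda=q$, then the tiles of $\psi^k(\tau)$ are nonoverlapping, for
every tile $\tau$ and every $k$.
\end{lemma}

\begin{proof}
The vector $\bv\Sm^k-q^k\bv$ is nonnegative by (\ref{volume}), and its
product with the positive vector $\bw$ is $(\lambda^k-q^k)\bv\bw=0$. So
equality holds in (\ref{volume}) for every $j$.
\end{proof}

\begin{theorem}\label{tiling}
Suppose that $\lambda=q$ and that every $T_i$ has an interior point. Then
$\psi^N$ has a self-replicating multi-tiling family for all large $N$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{small} with $U=T_1^\circ$. For all large $N$ we have
$\|\A^{-N}\|<1$, the matrix $\Sm^N$ is positive, and $\psi^N(1,0)$ contains
a tile $(1,e)$ with $T_1+e\subseteq\A^NT_1^\circ$. The contraction
$y\mapsto\A^{-N}(y+e)$ maps $T_1$ into $T_1^\circ$, so it has a fixed point
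$z\in T_1^\circ$.

Put $\tau=(1,-z)$. Then $\psi^N(\tau)$ contains $(1,e-\A^Nz)=\tau$, and
therefore
\[
\{\tau\}\subseteq\psi^N(\tau)\subseteq\psi^{2N}(\tau)\subseteq\cdots .
\]
By Lemma~\ref{disjoint} the tiles in each term are nonoverlapping. They
have positive measure, so none is repeated. The union $\sX$ of this chain
thus consists of nonoverlapping tiles, and $\psi^N(\sX)=\sX$. Since $T_1-z$
is a neighborhood of $0$,
\[
[\sX]=\bigcup_{m\ge0}\A^{mN}(T_1-z)=\RR^d .
\]

It remains to check that each $X_i$ is a Delone set. It is uniformly
discrete because $T_i$ contains a ball, whose translates by $X_i$ do not
overlap. The set $Y=\bigcup_jX_j$ is relatively dense because the tiles are
uniformly bounded and cover $\RR^d$. Hence $\A^NY$ is relatively dense. As
$\sX=\psi^N(\sX)$ and $\Sm^N$ is positive, every point of $\A^NY$ lies within
a fixed distance of $X_i$. So $X_i$ is relatively dense.
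\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) $\Rightarrow$ (iii). This is Theorem~\ref{cover}.

\noindent(iii) $\Rightarrow$ (ii). This is Theorem~\ref{tiling}.

\noindent(ii) $\Rightarrow$ (i). Delone sets are weak Delone multisets.
\end{proof}

\section{Weakly Uniformly Discrete Families}

Without relative denseness the tiles of a solution need not cover $\RR^d$.
The next lemma finds an interior point directly, at a place where the tiles
are most crowded.

\begin{lemma}\label{crowded}
Suppose that $\lambda=q$. Let $\tau$ be a tile of type $i$ and let $N\ge1$.
Suppose that the number of tiles of $\psi^k(\tau)$ meeting an open unit ball
is bounded, uniformly over all such balls and all positive multiples $k$ of
$N$. Then $T_i$ has an interior point.
\end{lemma}

\begin{proof}
Let $M\ge1$ be the largest number that occurs, and fix $\sP=\psi^k(\tau)$ for
which it occurs. Let $V$ be the set of points $y$ such that the open unit
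ball about $y$ meets $M$ tiles of $\sP$. Then $V$ is nonempty and open. As
$[\sP]=\A^k[\tau]$, it suffices to show that the open set
$G=V\setminus[\sP]$ is empty.

Let $m$ be a positive multiple of $N$. Since $\psi^m(\tau)$ has
$s=(\Sm^m)_{ii}$ tiles of type $i$, the multiset $\sQ=\psi^{m+k}(\tau)$
contains $(\sP+t_1)\vee\dots\vee(\sP+t_s)$ for some vectors $t_1,\dots,t_s$.
If $y\in G+t_a$, the open unit ball about $y$ meets $M$ tiles of $\sP+t_a$.
By maximality it meets no other tile of $\sQ$. So the $s$ sets $G+t_a$ are
pairwise disjoint, and their points satisfy $0<\dist(y,[\sQ])<1$.

Applying $\A^{-m-k}$, which maps $[\sQ]$ onto $[\tau]$, we obtain
\[
\frac{(\Sm^m)_{ii}}{q^{m+k}}\,\mu(G)\le
\mu\bigl\{y:\ 0<\dist(y,[\tau])\le\|\A^{-m-k}\|\bigr\}.
\]
Let $m\to\infty$. The right side tends to $0$, by continuity of measure. The
coefficient on the left has a positive limit, since $\lambda=q$. Thus
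$\mu(G)=0$, and the open set $G$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{supp}]
Clearly (i) $\Rightarrow$ (iv) and (iii) $\Rightarrow$ (v). For the converses
it is enough to verify the hypothesis of Lemma~\ref{crowded}, because
Lemma~\ref{small} then gives (iii).

(iv) $\Rightarrow$ (iii). Take any tile $\tau$ of the fixed family $\sX$.
Then $\psi^k(\tau)\subseteq\sX$ for all multiples $k$ of $N$, and weak
uniform discreteness gives the required bound.

(v) $\Rightarrow$ (iii). For large $k$ each $\A^kT_j$ contains a translate
of $T_i$, so all $v_j$ are positive. The tiles of $\psi^k(\tau)$ that meet a
unit ball are nonoverlapping by Lemma~\ref{disjoint}, and they lie in a ball
$B$ of radius $1+\max_j\diam T_j$. There are at most $\mu(B)/\min_jv_j$ of
them.
\end{proof}

\section{Examples}

\begin{exam}[A covering that is not a multiple tiling]
Let $n=1$, $\A=[2]$ and $\sD_{11}=\{0,1\}$, so that $T_1=[0,1]$. The
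solution $\ZZ_{\ge0}$ is uniformly discrete, but its tiles cover only a
half-line. Thus Theorem~\ref{cover} needs relative denseness. The weak
Delone solution $\ZZ\vee\ZZ_{\ge0}$ covers almost every negative number once
and almost every positive number twice. Thus the covering in
Theorem~\ref{cover} need not have constant multiplicity.
\end{exam}

\begin{exam}[An equation that must be iterated]
Let $n=2$, $\A=[2]$, $\sD_{11}=\sD_{22}=\{1\}$ and
$\sD_{12}=\sD_{21}=\{0\}$, so that $T_1=T_2=[0,1]$. The family $(\ZZ,\ZZ)$
satisfies (i) with $N=1$. In a tiling of $\RR$ by unit intervals, the left
endpoints form a coset $\ZZ+t$, which $\psi$ sends to $\ZZ+2t$. A tiling
fixed by $\psi$ would therefore have a tile at $0$. But $\psi$ changes the
type of that tile, so (ii) fails for $N=1$.
\end{exam}

\end{document}
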